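\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\og}{\operatorname{og}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Density of $(2k+1:k)$-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Lu proved the Chen--Raspaud conjecture: odd girth at least $2k+1$
and maximum average degree below $2+1/k$ guarantee a $(2k+1:k)$-coloring.
For every $k\ge2$, we show that a $(2k+1:k)$-critical graph on $n$ vertices
has at least $(4k+1)n/(4k-1)$ edges, unless it is a short odd cycle or one
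of an explicit list of subdivisions of $K_4$. Apart from these
subdivisions, the bound $2+1/k$ can therefore be raised to $2+4/(4k-1)$.
It also follows that planar graphs of odd girth at least $4k+1$ are
$(2k+1:k)$-colorable, which is the fractional form of the Jaeger--Zhang
conjecture.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. An
\emph{$(a:b)$-coloring} of a graph gives each vertex a $b$-subset of
$[a]=\{1,\ldots,a\}$, with disjoint sets on the two ends of every edge. In
other words, it is a homomorphism to the Kneser graph $KG(a,b)$. A graph is
\emph{$(a:b)$-critical} if it has no such coloring but all its proper
subgraphs do. We write $\og(G)$ for the least length of an odd cycle of
$G$, and $\mad(G)$ for the largest average degree of a nonempty subgraph
of $G$.

Our starting point was conjectured by Chen and
Raspaud~\cite{ChenRaspaud} and proved by Wu and Lu~\cite{WuLu}.

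\begin{theorem}[Wu--Lu~\cite{WuLu}]\label{thm:WL}
For $k\ge2$, every graph $G$ with $\og(G)\ge2k+1$ and $\mad(G)<2+1/k$ is
$(2k+1:k)$-colorable.
\end{theorem}

The earlier cases are due to Chen and Raspaud for $k=2$, to {\L}yczek,
Nazarczuk, and Rz\k{a}\.{z}ewski for $k=3$, and to Choi for $k=4$; see the
references in~\cite{WuLu}. Nazarczuk~\cite{Nazarczuk} found an independent
proof for $k=4$.

A classical family shows that Theorem~\ref{thm:WL} fails at average degree
exactly $2+1/k$. Let $a,b,c$ be odd positive integers with $a+b+c=2k+1$. A
\emph{tetrahedron} is obtained from $K_4$ by replacing the edges of its
three perfect matchings by paths of lengths $a$, $b$, and $c$,
respectively. It has $4k$ vertices, $4k+2$ edges, odd girth $2k+1$, and
independence number $2k-1$. Since $(2k+1)(2k-1)<k\cdot4k$, it has no
$(2k+1:k)$-coloring. Its proper subgraphs satisfy the hypotheses of
Theorem~\ref{thm:WL}, so it is critical.

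We show that the tetrahedra are isolated examples.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $G$ be a $(2k+1:k)$-critical graph that is neither an
odd cycle of length less than $2k+1$ nor a tetrahedron. Then
\[
 |E(G)|\ge\frac{4k+1}{4k-1}\,|V(G)|.
\]
\end{theorem}

Every uncolorable graph has a critical subgraph. Hence we obtain the
following strengthening of Theorem~\ref{thm:WL}.

\begin{corollary}\label{cor:mad}
Let $k\ge2$, and let $G$ satisfy $\og(G)\ge2k+1$ and
$\mad(G)<2+\frac4{4k-1}$. Then $G$ is $(2k+1:k)$-colorable if and only if
it contains no tetrahedron.
\end{corollary}

Theorem~\ref{thm:main} also shows that every $(2k+1:k)$-critical graph of
odd girth at least $2k+1$ satisfies
\begin{equation}\label{eq:KY}
 |E(G)|\ge\frac{(4k+1)|V(G)|-2}{4k-1},
\end{equation}
with equality exactly for tetrahedra. At $k=1$, inequality \eqref{eq:KY} is
the bound of Kostochka and Yancey~\cite{KostochkaYancey} for $4$-critical
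graphs, from which they derived Gr\"otzsch's theorem.

There is a similar planar consequence for every $k$. The Jaeger--Zhang
conjecture asserts that planar graphs of odd girth at least $4k+1$ map to
$C_{2k+1}$, which is a subgraph of $KG(2k+1,k)$. Building on work of Jafari,
Naserasr~\cite{Naserasr} recently obtained such a map for odd girth at least
$4k+3$. For the larger target $KG(2k+1,k)$, Corollary~\ref{cor:planar}
reaches the conjectured value $4k+1$. Its case $k=2$ is a theorem of
Dvo\v{r}\'ak, \v{S}krekovski, and Valla~\cite{DvorakSkrekovskiValla}.

The proof uses the star and triangle replacements that appear in the work
of Choi, Nazarczuk, and Wu and Lu. From~\cite{WuLu} we take the translation
into set quotas, a lemma on Hamming balls, and the idea of correcting the
size of a set by studying a cover of pairs. We combine these with the
potential method of Kostochka and Yancey~\cite{KostochkaYancey}, which
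Dvo\v{r}\'ak and Postle~\cite{DvorakPostle} adapted to the target $C_5$.

Three further ingredients are needed. Section~\ref{sec:threads} contracts
colored subgraphs to single nodes, and so obtains a gap in the potential.
Sections~\ref{sec:sets} and~\ref{sec:quota} extend the quota theorem
of~\cite{WuLu} to a range in which it has two kinds of exceptions.
Section~\ref{sec:local} treats each exception together with a neighboring
node. The discharging is in Section~\ref{sec:discharging}, where we also
bound how far Theorem~\ref{thm:main} could be improved.

\section{Threads, networks, and replacements}\label{sec:threads}

Fix $k\ge2$, and set $L=2k+1$ and $U=[L]$. The $k$-subsets of $U$ are called
\emph{colors}. For a color $X$ and $t\ge0$, let $X^{(t)}=X$ if $t$ is even
and $X^{(t)}=U\setminus X$ if $t$ is odd. Colors $S$ and $X$ are
\emph{$t$-compatible} if $|S\sd X^{(t)}|\le t$. The two sides of this
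inequality have the same parity.

\begin{lemma}[{Klostermeyer--Zhang~\cite[Lemma~2.3]{KZtuple}}]\label{lem:walk}
Two colors are joined by a walk of length $t$ in $KG(2k+1,k)$ if and only if
they are $t$-compatible.
\end{lemma}

There is no restriction when $t\ge2k$, and two colors are
$(2k-1)$-compatible exactly when they are distinct.

A \emph{network} is a finite multigraph, possibly with loops, with the
following data. Its vertices are called \emph{nodes}, and each node is
either \emph{free} or an \emph{anchor}. Its edges are called \emph{threads},
and each thread $e$ has a \emph{length} $t(e)\in[2k-1]$. Each end of a thread
at an anchor carries a color, its \emph{label}.

To \emph{color} a network, we choose a color for every free node and a
permutation of $U$ for every anchor. An end at a free node receives the color
of that node. An end at an anchor receives the image of its label under the
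permutation. The two ends of each thread $e$ must receive
$t(e)$-compatible colors. A graph is a network with no anchors in which all
threads are \emph{unit} threads, that is, have length one.

The \emph{weight} and the \emph{quota} of a thread are
\[
 w(e)=2k-t(e),\qquad q(e)=\lceil w(e)/2\rceil .
\]
For a node $v$ with no loop, $d(v)$ is its degree and $W(v)$ is the total
weight of its threads. Let $H$ be a network with $a(H)$ anchors and total
length $t(H)$. Its \emph{potential} is
\begin{align}
 \rho(H)&=(4k+1)\bigl(|V(H)|-a(H)\bigr)+6a(H)
   -\sum_{e\in E(H)}\bigl(2w(e)+1\bigr)\notag\\
 &=2t(H)-(4k+1)\bigl(|E(H)|-|V(H)|\bigr)-(4k-5)a(H).\label{eq:potential}
\end{align}
For a graph this equals $(4k+1)|V(H)|-(4k-1)|E(H)|$.

Loops and pairs of parallel threads count as cycles. A cycle $C$ is
\emph{bad} if it has no anchor and $t(C)$ is odd and less than $L$, or if it
has exactly one anchor and its two labels there are not $t(C)$-compatible.
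A bad cycle has length at most $2k-1$. A \emph{tetrahedron} in a network is a
subnetwork without anchors that becomes a tetrahedron when each thread is
replaced by a path of the same length. Its potential is $2$. A network is
\emph{admissible} if it has no bad cycle and no tetrahedron, and all its
nonempty subnetworks have potential at least $1$.

We shall deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:network}
Every admissible network is colorable.
\end{theorem}

Let $v$ be a free node of a network $M$, with no loop and with
$W(v)\le4k-1$. Denote its threads by $e_i$, their lengths by $t_i$, and their
far nodes by $x_i$. The \emph{replacement} $M_v$ is obtained by deleting $v$
and, for each pair $i\ne j$ with $t_i+t_j\le2k-1$, adding a thread of length
$t_i+t_j$ between $x_i$ and $x_j$. The new threads are called \emph{links}.
Their ends inherit any labels from the far ends of $e_i$ and $e_j$.

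A pair that produces a link has weight at least $2k+1$. Hence no two such
pairs are disjoint, and any set of them forms a star or a triangle on the
indices. The \emph{lift} $\widehat F\subseteq M$ of a subnetwork
$F\subseteq M_v$ is $F$ itself if $F$ has no link. Otherwise we delete the
links of $F$ and add $v$ with the threads from which those links were made.
Lifting does not increase the degree of any node of $F$.

\begin{lemma}[Replacement lemma]\label{lem:replace}
Let $F\subseteq M_v$ contain exactly $j\ge1$ links.
\begin{enumerate}
\item[(a)] If the links form a star with center $e_1$, then
$\rho(F)=\rho(\widehat F)+2(j-1)t_1$, and lifting lowers the degree of $x_1$
by $j-1$. If they form a triangle on $e_1,e_2,e_3$, then
$T=t_1+t_2+t_3\ge L$ and $\rho(F)=\rho(\widehat F)+2T-(4k+1)$.
\item[(b)] If $F$ is a bad cycle, then $M$ has a bad cycle.
\item[(c)] If $F$ is a tetrahedron, then either $\widehat F$ is a
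tetrahedron, or $\rho(\widehat F)\le0$ and $\widehat F$ has a free node of
degree at most two.
\end{enumerate}
In particular, if $M$ is admissible, then so is $M_v$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:potential} and $6k-T\le W(v)$.

For (b), if $j=1$, then $\widehat F$ is a bad cycle. If the links form a
triangle, they make up all of $F$. Then $F$ has even length and equal labels
at any anchor, so it is not bad. Otherwise $F$ has two links, made from
$e_1,e_2$ and from $e_1,e_3$, say. Replace these links and $x_1$ by
$e_2,v,e_3$. The new cycle is no longer than $F$ and has the same parity. If
$x_1$ is free, it is therefore bad. If $x_1$ is an anchor, the labels of $F$
at $x_1$ are equal, so $F$ is odd. The new cycle has no anchor and is again
bad.

For (c), the case $j=1$ is clear. A triangle of links in $F$ would be a cycle
of even length on three nodes, whereas every even cycle of a tetrahedron
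contains all four branch nodes. So the links form a star, and (a) applies.
\end{proof}

We need one more operation. Let $H$ be a colored induced subnetwork of $M$.
The \emph{contraction} $M/H$ replaces $H$ by a single anchor. Each thread
leaving $H$ is labeled with the color that its end in $H$ received. A
coloring of $M/H$ gives a coloring of $M$: apply the permutation of the new
anchor to the coloring of $H$.

Suppose that Theorem~\ref{thm:network} fails. Until its proof is complete,
$N$ denotes a counterexample with the fewest nodes and, subject to that, the
fewest threads.

\begin{lemma}\label{lem:basic}
The network $N$ has no loop, and no two free nodes are joined by two threads
of the same parity. Every free node has degree at least three. Every anchor
$u$ has $d(u)\ge2$ and $W(u)\ge5$.
\end{lemma}

\begin{proof}
A loop that is not bad imposes no condition. Neither does the longer of two
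threads of the same parity between two free nodes. If $v$ is free and
$d(v)\le2$, then $N_v$ is admissible, and a coloring of it extends to $v$ by
Lemma~\ref{lem:walk}.

Now let $u$ be a loopless anchor of any network, with $d(u)\le1$ or
$W(u)\le4$. We show that every coloring of the other nodes extends to $u$.
This is clear if $d(u)\le1$. Otherwise each thread at $u$ has weight
$w\le3$. For $w=1,2,3$, such a thread forbids $1$, $k+1$, and $k^2+k+1$
colors at its end, respectively. Since $\binom{2k+1}{k}\ge k(2k+1)$, a
uniformly random permutation violates it with probability less than $w/4$.
Thus some permutation violates no thread.
\end{proof}

\begin{lemma}[Gap lemma]\label{lem:gap}
Let $H\subseteq N$ have at least two nodes and $\rho(H)\le6$. Then $H=N$, or
$H$ is obtained from $N$ by deleting one thread of weight at most two. In the
second case $\rho(H)\ge4$.
\end{lemma}

\begin{proof}
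Deleting a thread $e$ adds $2w(e)+1\ge3$ to the potential, and $\rho(N)\ge1$.
So it suffices to show that $H$ contains every node. Suppose not, and choose
such an $H$ of least potential. Then $H$ is induced, and it is colorable by
minimality.

The network $N/H$ has fewer nodes than $N$ and is not colorable, so it is not
admissible. It has no tetrahedron. A subnetwork containing the new anchor has
potential $\rho(H')-\rho(H)+6\ge1$ for some $H'\subseteq N$. Hence $N/H$ has a
bad cycle through the new anchor. This cycle is not a loop, so it contains a
free node $x$.

Add the threads and free nodes of this cycle to $H$. The potential falls by
at least $3$, so the result contains every node of $N$, by the choice of $H$.
It still omits a thread at $x$. Therefore $\rho(N)\le\rho(H)-6\le0$, a
contradiction.
\end{proof}

\section{Set-system lemmas}\label{sec:sets}

A \emph{system} is a finite family of constraints $(A_i,t_i)$, where
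$t_i\in[2k-1]$ and $A_i\subseteq U$, such that
\[
 |A_i|=k+p_i,\qquad |A_i\sd A_j|\le t_i+t_j\quad(i\ne j).
\]
Here $p_i\in\{0,1\}$ is the parity of $t_i$. As for threads, put
$w_i=2k-t_i$ and $q_i=\lceil w_i/2\rceil$, so that $w_i=2q_i-p_i$. The
\emph{weight} of the system is $W=\sum_iw_i$. The pairwise condition is
equivalent to
\begin{equation}\label{eq:overlap}
 |A_i\cap A_j|\ge q_i+q_j-k.
\end{equation}
A \emph{solution} is a color $S$ with $|S\sd A_i|\le t_i$, or equivalently
$|S\cap A_i|\ge q_i$, for all $i$.

Suppose that $M_v$ is colored, and let $X_i$ be the resulting color of the far
end of $e_i$. The constraints $(X_i^{(t_i)},t_i)$ form a system, the
\emph{system at $v$}. Its solutions are exactly the colors for $v$ that extend
the coloring to $M$.

A pair $ij$ is \emph{taut} if $|A_i\sd A_j|=t_i+t_j$, that is, if equality
holds in \eqref{eq:overlap}. Any other pair has
$|A_i\sd A_j|\le t_i+t_j-2$.

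\begin{lemma}\label{lem:taut}
A taut pair has weight at least $2k-1$. If $W\le4k-3$, then all taut pairs
have a common index. This remains true if constraints of length $2k$ and
weight zero are allowed.
\end{lemma}

\begin{proof}
A taut pair has $t_i+t_j\le L$. This proves the first statement and excludes
two disjoint taut pairs. The three pairwise distances among three subsets of
$U$ sum to at most $2L$. So three pairwise taut constraints have total length
at most $L$, and hence weight at least $4k-1$.
\end{proof}

\begin{lemma}\label{lem:unit}
Suppose that $t_g=1$. The solutions are the sets $A_g\setminus\{c\}$, where
$c\in A_g$ lies in no $A_i$ for which $gi$ is taut. If $gi$ is taut, then
$|A_g\cap A_i|=q_i$.
\end{lemma}

\begin{proof}
A solution is a $k$-subset of the $(k+1)$-set $A_g$. By \eqref{eq:overlap},
$|A_g\cap A_i|\ge q_i$, with equality exactly when $gi$ is taut.
\end{proof}

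The next result is~\cite[Lemma~3.1]{WuLu}. We write $d_H$ for Hamming
distance.

\begin{lemma}[Hamming-ball lemma of Wu and Lu]\label{lem:hamming}
Let $x_1,\ldots,x_d\in\{0,1\}^m$ and $a_1,\ldots,a_d\in[m]$. If
$d_H(x_i,x_j)\le2m-a_i-a_j$ for all $i\ne j$, and $\sum_ia_i\le2m-1$, then
some $y\in\{0,1\}^m$ satisfies $d_H(y,x_i)\le m-a_i$ for all $i$.
\end{lemma}

We also need a fact about covers of pairs. Observe that if proper subsets of a
set $\Omega$ cover all its pairs and $|\Omega|\ge2$, then every point lies in
at least two of them.

\begin{lemma}\label{lem:cover}
Let $B_1,\ldots,B_n\subseteq\Omega$ cover all pairs of $\Omega$, where $n\ge1$
and $2\le|B_i|\le|\Omega|-2$. If $\sum_i(|B_i|-1)\le2|\Omega|-3$, then $n=3$.
\end{lemma}

\begin{proof}
A connected hypergraph on $h$ points satisfies $\sum_B(|B|-1)\ge h-1$, with
equality only if its incidence graph is a tree.

Choose a point $x$ that lies in as few sets as possible. Call the sets through
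$x$ \emph{inner} and the others \emph{outer}. Let $P$ consist of the points
that lie in exactly one inner set. The inner sets contribute at least
$2(|\Omega|-1)-|P|$ to the sum, so the outer sets contribute at most $|P|-1$.

Suppose that $P$ lies in an inner set $B$, and take $y\notin B$. Each point of
$P$ shares an outer set with $y$. The outer sets then contribute at least
$|P|$, which is impossible. Thus the inner sets divide $P$ into at least two
classes, and points of different classes share an outer set. It follows that
the outer sets form a connected hypergraph on exactly $P$, and that its
incidence graph is a tree.

A leaf of this tree is a point lying in just two of the $B_i$. Hence there are
just two inner sets. The two classes of $P$ are their complements, so each has
at least two points. The complete bipartite graph between these classes is
$2$-connected, whereas a point in two outer sets would be a cut vertex of it.
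So there is only one outer set.
\end{proof}

\section{Constant-weight quotas}\label{sec:quota}

Call a system \emph{overloaded} if $t_g=1$ and $\sum_{i\ne g}q_i\ge k+1$ for
some $g$. Call it \emph{tripodal} if it has exactly three constraints, whose
lengths are odd and sum to $L$.

Wu and Lu~\cite[Theorem~4.1]{WuLu} solve every system with
$\sum_i(w_i+1)\le4k+1$. We assume only $W\le4k-1$. As they do, we start with a
set of nearly the right size. The extra strength comes from also minimizing the
number of tight constraints. For later use, we allow one element to be excluded
from the solution.

\begin{lemma}\label{lem:balance}
Consider a system with $W\le4k-1$ and all $t_i\ge2$. Let $Z=\varnothing$, or
let $Z=\{z\}$, where
\begin{enumerate}
\item[(Z1)] $z\notin A_i$ for two indices $i$ with $t_i$ even, called
\emph{special};
\item[(Z2)] $z\notin A_i$ whenever $t_i=2$;
\item[(Z3)] $z\notin A_i\cap A_j$ whenever $ij$ is taut.
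\end{enumerate}
Then some solution is disjoint from $Z$, unless the system is tripodal and its
three sets have empty intersection.
\end{lemma}

\begin{proof}
Call $Y\subseteq U\setminus Z$ \emph{feasible} if $|Y|\equiv k\pmod2$ and every
slack $\sigma_i=t_i-|Y\sd A_i|$ is nonnegative. The parity condition makes all
slacks even. Index $i$ is \emph{tight} if $\sigma_i=0$.

We first find a feasible set. Delete from $U$ the set $Z$ and one further
element $u$, leaving $m=2k-|Z|$ coordinates. Put $a_i=w_i-|Z\setminus A_i|$, so
that $m-a_i=t_i-|Z\cap A_i|$. Indices with $a_i=0$ impose no condition on these
coordinates. The others satisfy the pairwise hypothesis of
Lemma~\ref{lem:hamming} by (Z3), and the total hypothesis by (Z1). Take the set
given by that lemma, and add $u$ if this is needed for the parity condition.
Every slack is at least $-1$ and is even, so the set is feasible.

Choose a feasible $Y$ minimizing $\bigl||Y|-k\bigr|$ and, subject to this, the
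number of tight indices. We may assume that $|Y|\ne k$. Let $\Omega_0=Y$ if
$|Y|>k$, and $\Omega_0=U\setminus Y$ otherwise. Write $|\Omega_0|=k+r$. Then
$r\ge2$, and $r$ is even exactly when $|Y|>k$. Put
\[
 D_i=U\setminus(Y\sd A_i),\qquad b_i=|D_i\cap\Omega_0|,\qquad
 b_i'=|D_i\setminus\Omega_0|.
\]
The set $(D_i\cap\Omega_0)\cup(U\setminus(D_i\cup\Omega_0))$ is $A_i$ or its
complement, so it has $k$ or $k+1$ elements. Therefore
\begin{equation}\label{eq:bb}
 b_i+b_i'=w_i+1+\sigma_i,\qquad b_i-b_i'\in\{r-1,r\}.
\end{equation}
In particular, every tight index satisfies
\begin{equation}\label{eq:tight}
 b_i\ge2,\qquad w_i\ge2b_i-r-1.
\end{equation}

Now remove $Z$: let $\Omega=\Omega_0\setminus Z$,
$\Omega'=U\setminus(\Omega_0\cup Z)$, $B_i=D_i\cap\Omega$,
$B_i'=D_i\cap\Omega'$, and $n_i=|\Omega\setminus B_i|$. For tight $i$ we have
\begin{equation}\label{eq:complement}
 2n_i\ge r+1.
\end{equation}
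Indeed, \eqref{eq:tight} gives $2|\Omega_0\setminus D_i|\ge t_i+r-1$, which
suffices unless $z\in\Omega_0\setminus D_i$. In that case $r$ is odd and
$z\in A_i$. Then $t_i\ge3$ by (Z2), and parity gives
$2|\Omega_0\setminus D_i|\ge r+3$, as required.

To \emph{flip} two elements is to change their membership in $Y$. This lowers
$\sigma_i$ by two if both lie in $D_i$, raises it by two if neither does, and
otherwise preserves it. Flipping two elements of $\Omega$ brings $|Y|$ closer
to $k$, so it destroys feasibility. Hence the sets $B_i$ with $i$ tight cover
all pairs of $\Omega$. By \eqref{eq:complement}, each omits at least two points.

We claim that there are a set $I$ of tight indices and an index $j\in I$ such
that
\begin{equation}\label{eq:claim}
 (B_i)_{i\in I}\text{ covers all pairs of }\Omega,\qquad
 \Omega\setminus B_j\subseteq B_i\quad(i\in I\setminus\{j\}).
\end{equation}

\medskip
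\noindent\textbf{Case 1.} Some $\beta\in\Omega'$ lies in at most one $D_i$ with
$\sigma_i\le2$.
Let $I$ contain all tight indices. Flipping $\beta$ together with an element
$\alpha\in\Omega$ preserves $|Y|$.

Suppose that $\beta\in D_j$ with $j$ tight, and let
$\alpha\in\Omega\setminus B_j$. The flip preserves feasibility and creates no
tight index. By the choice of $Y$ it cannot remove one, so $\alpha\in B_i$ for
all $i\in I\setminus\{j\}$.

If $\beta$ lies in no tight $D_j$, then for every $\alpha\in\Omega$ the flip
preserves feasibility and creates at most one tight index. So $\alpha$ lies
outside at most one tight $B_i$, and any $j\in I$ works.

\medskip
\noindent\textbf{Case 2.} Every $\beta\in\Omega'$ lies in at least two $D_i$
with $\sigma_i\le2$.
When $\sigma_i=2$, \eqref{eq:bb} gives $2b_i'\le w_i+4-r$, and hence
$b_i'\le w_i$. Thus
\[
 w_i\ge\begin{cases}
 |B_i|-1+|B_i'|,&\sigma_i=0,\\
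 |B_i'|,&\sigma_i=2,\\
 0,&\sigma_i\ge4.
 \end{cases}
\]
These inequalities are strict for special indices, for which $z\in D_i$. This
is immediate unless $\sigma_i=2$ and $z\in\Omega_0$. In that case $r\ge3$ and
$w_i$ is even, so $b_i'\le w_i/2<w_i$. Summing gives
\[
 \sum_{i\text{ tight}}(|B_i|-1)\le4k-1-2|\Omega'|-2|Z|=2|\Omega|-3.
\]
No tight $B_i$ is empty, by \eqref{eq:tight}. By Lemma~\ref{lem:cover}, exactly
three of them have at least two points. Every point lies in two of these three,
so they satisfy \eqref{eq:claim}.

\medskip
By \eqref{eq:claim}, we have $|I|\ge3$ and
$\sum_{i\in I}|B_i|\ge2|\Omega|+(|I|-3)n_j$. If $z\in\Omega_0$, then a special
index in $I$ has $b_i=|B_i|+1$, and a special index outside $I$ has $w_i\ge2$.
Consequently \eqref{eq:tight} yields
\begin{align*}
 4k-1\ge W&\ge\sum_{i\in I}\bigl(2|B_i|-r-1\bigr)+4|Z\cap\Omega_0|\\
 &\ge4k+r-3+(|I|-3)(2n_j-r-1).
\end{align*}
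By \eqref{eq:complement}, $r=2$. Then $2n_j-r-1$ is odd and hence positive, so
$|I|=3$. Equality holds throughout. Thus there are no other indices, each
$w_i=2|B_i|-3$ is odd, and $W=4k-1$. The system is tripodal, and $Z=\varnothing$
by (Z1).

Finally, suppose that $\beta\in A_1\cap A_2\cap A_3$. Equality also shows that
the three nonempty sets $Y\setminus A_i$ partition $Y$, so $\beta\notin Y$. Add
$\beta$ to $Y$ and delete one element from each $Y\setminus A_i$. The slacks do
not change, and the new set has $k$ elements. It is a solution.
\end{proof}

\begin{theorem}\label{thm:quota}
A system with $W\le4k-1$ that is neither overloaded nor tripodal has a
solution. A tripodal system has a solution if its three sets have a common
element.
\end{theorem}

\begin{proof}
If all $t_i\ge2$, apply Lemma~\ref{lem:balance} with $Z=\varnothing$. Suppose
that $t_g=1$ and there is no solution. By Lemma~\ref{lem:unit}, the sets
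$A_g\cap A_i$ with $gi$ taut cover $A_g$, so the system is overloaded. If it is
also tripodal, the two other quotas sum to $k+1$. The two covering sets are then
disjoint.
\end{proof}

The following variant will let us choose the color of a node so that a
neighboring tripodal system becomes solvable.

\begin{corollary}\label{cor:avoid}
Consider a system with $W\le4k-1$ that is not overloaded. Suppose that $t_1$
and $t_2$ are even, and put $h=k+1-q_1-q_2$ and $R=U\setminus(A_1\cup A_2)$. If
$|R|\ge h\ge2$, then some solution does not contain $R$.
\end{corollary}

\begin{proof}
We have $t_1,t_2\ge4$. The remaining constraints have total weight
\[
 \omega\le2k+2h-3\le4k-5.
\]

\noindent\textbf{Case 1.} Some $t_g=1$.
A solution exists by Lemma~\ref{lem:unit}, and any solution works if
$R\not\subseteq A_g$. Let $R\subseteq A_g$. The sets $A_1,A_2$ miss $R$, and the
quotas of the indices other than $1,2,g$ sum to at most $h-1$. So the element
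$c$ in Lemma~\ref{lem:unit} can be taken in $R$.

\medskip
\noindent\textbf{Case 2.} All $t_i\ge3$.
By Lemma~\ref{lem:taut}, the taut pairs avoiding $1$ and $2$ form a star.
Suppose that it has center $g$ and $j\ge1$ leaves. Since $q_g\le k-1$, summing
over the leaves gives
\[
 \sum_i|A_g\cap A_i|=\sum_i(q_g+q_i-k)
 \le\frac{\omega+j+1}2-k-(j-1)\le h-\frac j2<|R|.
\]
So some $z\in R$ satisfies (Z3); this is also true when the star is empty.
Apply Lemma~\ref{lem:balance} with $Z=\{z\}$.

\medskip
\noindent\textbf{Case 3.} The least length is $t_g=2$.
The indices other than $1,2,g$ have total weight at most $2h-1\le2k-3$. So none
of them has length two, and no two of them form a taut pair. If there is
$z\in R\setminus A_g$, then Lemma~\ref{lem:balance} applies with $Z=\{z\}$.

Assume that $R\subseteq A_g$. Arrange the colors
$(A_g\setminus\{\alpha\})\cup\{\beta\}$ in a grid, with rows $\alpha\in R$ and
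columns $\beta\in U\setminus A_g$. For $i\ne g$ we have $|A_g\cap A_i|\ge q_i-1$,
and constraint $i$ can exclude cells in two ways.
\begin{itemize}
\item If $|A_g\cap A_i|=q_i-1$, it excludes a \emph{cross}: the rows in $A_i$
and the $q_i-p_i$ columns outside $A_i$. There are at most $w_i/2$ of each.
\item If $|A_g\cap A_i|=q_i$, it excludes a \emph{rectangle}: the cells with
$\alpha\in A_i$ and $\beta\notin A_i$. Their number is at most
$q_i(q_i+1-p_i)\le(w_i+1)^2/4$.
\end{itemize}
Constraints $1$ and $2$ exclude only whole columns, and they leave at least $h$
columns. If they leave exactly $h$, these columns lie in $A_1\cap A_2$, which
has $|R|-1$ elements. Thus they leave a grid with both sides at least $h$ and
one side larger than $h$.

Delete the crosses of the other constraints, and let $\omega'$ be the total
weight of the other constraints that exclude rectangles. Both sides of the grid
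are still at least $(\omega'+1)/2$, and one is larger. The rectangles cover at
most $\sum(w_i+1)^2/4\le(\omega'+1)^2/4$ cells. A surviving cell is the required
solution.
\end{proof}

\section{Local reductions}\label{sec:local}

We return to the counterexample $N$. A \emph{tripod} is a free node of degree
three whose thread lengths are odd and sum to $L$. A \emph{broom} is a free node
$v$ with $d(v)\ge4$ and $W(v)\le4k-1$ that has a unit thread, its \emph{handle},
such that the other quotas at $v$ sum to $k+\varepsilon$ with $\varepsilon\ge1$.
The handle is the only unit thread at $v$, and every link of $N_v$ uses it. We
call $\varepsilon$ the \emph{excess} and $s=4k-1-W(v)$ the \emph{deficit} of the
broom. The $m=d(v)-1$ other threads have total weight $2k-s$. So exactly
$s+2\varepsilon$ of them are odd, and
\begin{equation}\label{eq:broom}
 s+2\varepsilon\le m\le2k-s.
\end{equation}

\begin{lemma}\label{lem:types}
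Every free node $v$ with $W(v)\le4k-1$ is a tripod or a broom. The three far
nodes of a tripod are distinct. No thread is parallel to the handle of a broom.
\end{lemma}

\begin{proof}
The network $N_v$ is admissible and hence colorable. The system at $v$ has no
solution, so it is tripodal or overloaded. An overloaded system with three
constraints and $W\le4k-1$ is tripodal. This proves the first statement.

Two threads of a tripod cannot end at the same free node, by
Lemma~\ref{lem:basic}. If they end at the same anchor, they form a cycle of
potential at most $5$. By Lemma~\ref{lem:gap}, $N$ then has just two nodes, and
$\rho(N)=6-4k<0$.

A thread parallel to a handle forms a cycle of length at most $2k$. If the far
node is free, this cycle is bad or contradicts Lemma~\ref{lem:basic}. Otherwise
it has potential at most $5$ and omits two threads, contrary to
Lemma~\ref{lem:gap}.
\end{proof}

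A cycle is \emph{rigid} if it has length $L$ and has either no anchor, or exactly
one anchor at which its two labels are equal.

\begin{lemma}\label{lem:rigid}
Let $e_1$ be a thread of a tripod $v$, or the handle of a broom $v$ of excess
one. Let $e_2,e_3$ be two other threads at $v$, and let $C_i$ be a rigid cycle
through $e_1$ and $e_i$ for $i=2,3$. Then $C_2$ and $C_3$ continue along
different threads at the far node $x_1$ of $e_1$.
\end{lemma}

\begin{proof}
Color $N_v$, and let $A_i=X_i^{(t_i)}$ be the sets of the system at $v$. This
system has no solution. Hence $A_1\cap A_2\cap A_3=\varnothing$, by
Theorem~\ref{thm:quota} for a tripod and by Lemma~\ref{lem:unit} for a broom of
excess one.

Realize each thread of $N-v$ by a walk in the Kneser graph. Then $C_i-v$ gives a
walk of length $L-t_1-t_i$ from $X_1$ to $X_i$. Suppose that the two paths begin
with the same thread. Then both walks have the same second color $X'$, and
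$X'=A_1\setminus\{c\}$ for some $c\in A_1$, because $t_1$ is odd. For $i=2,3$,
Lemma~\ref{lem:walk} gives $|X'\sd(U\setminus A_i)|\le L-t_1-t_i-1$. Therefore
\[
 |X'\sd A_i|>t_1+t_i\ge|A_1\sd A_i|.
\]
It follows that $c\in A_i$ for $i=2,3$, a contradiction.
\end{proof}

Two threads at $v$ form an \emph{eligible pair} if $v$ is a tripod whose third
thread has weight at least three, or if $v$ is a broom of excess one and one of
them is the handle. Their total length $\ell$ satisfies $3\le\ell\le2k$. The
\emph{shortened replacement} $N^*$ is obtained from $N_v$ by giving the link of
this pair length $\ell-2$; the link is added if $\ell=2k$. We call it the
\emph{short link}. Lifts are defined as before. If $F\subseteq N^*$ contains the
short link, then $\rho(F)$ is four less than the value in
Lemma~\ref{lem:replace}(a).

\begin{lemma}[Shortening lemma]\label{lem:short}
Suppose that an eligible pair at $v$ lies on no rigid cycle. Then $N^*$ has no
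bad cycle and no tetrahedron. If a nonempty $F\subseteq N^*$ has $\rho(F)\le0$,
then $v$ is a tripod, $\widehat F=N$, and $F$ contains the short link and at
least one other link.
\end{lemma}

\begin{proof}
Since $N_v$ is admissible, we need only consider subnetworks $F$ that contain the
short link.

Suppose first that $F$ has no other link. Then $\widehat F$ omits two threads or
a thread of weight at least three. Lemma~\ref{lem:gap} gives
$\rho(\widehat F)\ge7$, so $\rho(F)\ge3$ and $F$ is not a tetrahedron. Suppose
that $F$ is a bad cycle. Then $\widehat F$ is a cycle of length at most $L$ that
is not bad. If it has no anchor, it is odd and so has length $L$. If it has an
anchor, then $\rho(\widehat F)\ge7$ forces length $L$; its labels are not
$(2k-1)$-compatible, so they are equal. In both cases $\widehat F$ is rigid,
contrary to the hypothesis.

Now let $F$ have $j\ge2$ links. The proof of Lemma~\ref{lem:replace}(b) still
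applies, because the cycle built there is shorter than $F$ by $2t_1-2\ge0$. So
$F$ is not a bad cycle. Also $\rho(F)\ge\rho(\widehat F)-3$. If $\rho(F)\le0$,
then $\widehat F=N$ by Lemma~\ref{lem:gap}. For a broom this would give $j\ge3$
and $\rho(F)\ge\rho(N)\ge1$. So $v$ is a tripod.

Finally, suppose that $F$ is a tetrahedron. As before, its links form a star,
say with center $e_1$, and $x_1$ has degree at most two in $\widehat F$. Thus
$\widehat F\ne N$, while $\rho(\widehat F)=6-2(j-1)t_1\le4$. By
Lemma~\ref{lem:gap}, $j=2$ and $\widehat F$ omits exactly one thread. This thread
is incident with $x_1$, and $x_1$ is a branch node of $F$. If $v$ is a broom, the
omitted thread is also incident with $v$, contrary to Lemma~\ref{lem:types}. If
$v$ is a tripod, both links are even, so their other ends are not branch nodes.
Then three free nodes have degree two in $\widehat F$, which is impossible with
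only one thread omitted.
\end{proof}

We can now show that the handle of a broom leads to a node of large weight.

\begin{lemma}\label{lem:broom}
Let $v$ be a broom with excess $\varepsilon$ and deficit $s$, and let $u$ be the
far node of its handle $e_1$.
\begin{enumerate}
\item[(a)] If $\varepsilon=1$, then $d(u)\ge4$ and $W(u)\ge6k-1$.
\item[(b)] If $\varepsilon\ge2$ and $u$ is free, then either
$W(u)\ge4k+2s-1$, or $u$ has a unit thread $g\ne e_1$ and the quotas of its
threads other than $e_1$ and $g$ sum to at least $s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_2,\ldots,e_{m+1}$ be the other threads at $v$.

(a) Shorten the pair $e_1,e_i$. In a coloring of $N^*$ the pair $1i$ is not taut,
so the coloring extends to $v$ by Lemma~\ref{lem:unit}. Hence $N^*$ is not
admissible. By Lemma~\ref{lem:short}, $e_1$ and $e_i$ lie on a rigid cycle. This
cycle continues at $u$ along a thread of length at most $L-1-t_i=w(e_i)$. These
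$m\ge3$ threads are distinct by Lemma~\ref{lem:rigid}, and their total weight is
at least $2km-2k\ge4k$. Adding the handle proves (a).

(b) Suppose that both alternatives fail. By \eqref{eq:broom}, the weight of $u$
in $N_v$ is
\begin{equation}\label{eq:pushed}
 W(u)+1-s-m\le4k-1+s-m\le4k-1-2\varepsilon .
\end{equation}
Equality requires $t_2,\ldots,t_{m+1}$ all to be odd. The network $(N_v)_u$ is
admissible. Color it, let $X_i$ be the color of the far end of $e_i$ for $i\ge2$,
and put $A_i=X_i^{(t_i)}$. The system at $u$ contains the constraints
$(U\setminus A_i,t_i+1)$. We retain those of length $2k$, with weight and quota
zero. The quotas of these $m$ constraints sum to $k-s-\varepsilon$.

Choose a maximal set $J\subseteq\{2,\ldots,m+1\}$ with $|J|\le\varepsilon$ such
that all pairwise conditions survive when $t_i+1$ is replaced by $t_i-1$ for
$i\in J$. Since $m\ge4$, the new lengths are at least two. The modified system
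has weight at most $4k-1$. The quotas coming from $v$ now sum to at most $k-s$,
so it is not overloaded. If its weight is $4k-1$, then $|J|=\varepsilon$ and
equality holds in \eqref{eq:pushed}, so it has an even constraint of positive
weight. Hence, after the constraints of weight zero are dropped, it is not
tripodal. Give $u$ a solution $S$, which exists by Theorem~\ref{thm:quota}.

It remains to color $v$, whose handle has the set $A_1=U\setminus S$. No pair $1i$
with $i\in J$ is taut. If $|J|=\varepsilon$, the remaining quotas sum to at most
$k$, and Lemma~\ref{lem:unit} gives a color for $v$.

Let $|J|<\varepsilon$. The modified system at $u$ has weight at most $4k-3$. By
maximality, each $i\in\{2,\ldots,m+1\}\setminus J$ belongs to a taut pair of that
system. By Lemma~\ref{lem:taut}, these pairs share a constraint $(A_*,t_*)$.
Tautness forces $|S\sd A_*|=t_*\ge1$, so there is $c\in A_*\setminus S$. It also
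forces $S\sd A_*$ to be disjoint from $S\sd(U\setminus A_i)$ whenever $i$ is paired
with $*$. Thus $c\in A_1\cap A_i$ for all $i\notin J$, with at most one exception.
The sets $A_1\cap A_i$ with $1i$ taut therefore cover at most
\[
 2+\sum_{i\ge2}\bigl(q(e_i)-1\bigr)=k+\varepsilon+2-m\le k
\]
elements. Lemma~\ref{lem:unit} again gives a color for $v$, a contradiction.
\end{proof}

Next we select, for every tripod, the thread along which it will send its charge.

\begin{lemma}\label{lem:pointer}
Every tripod $v$ has a thread $e$, with far node $u$, such that
\begin{enumerate}
\item[(P1)] $w(e)\ge3$, and the other two threads at $v$ lie on no common rigid
cycle;
\item[(P2)] $w(e)\ge k$, or $u$ has three threads of total weight at least $4k-1$;
\item[(P3)] if $v$ has a unit thread, then so does $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1\le t_2\le t_3$. The weights of $e_1$ and $e_2$ are odd and at least $k$,
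hence at least three. Call $e_i$ \emph{blocked} if the other two threads lie on a
rigid cycle. Their far nodes are then joined in $N-v$ by a path of length $t_i$.

Suppose that all three threads are blocked, and let $H$ be the union of the three
cycles. By Lemma~\ref{lem:rigid}, the nodes $v,x_1,x_2,x_3$ have degree at least
three in $H$. Hence $|E(H)|-|V(H)|\ge2$, while $t(H)\le2L$. Since $\rho(H)\ge1$,
\eqref{eq:potential} forces equality in both bounds and $a(H)=0$. So the three
paths are internally disjoint and $H$ is a tetrahedron, which is impossible.

Let $e=e_i$ be the unblocked thread with least index. If $t_1=1$ and $i\ne1$, then
a unit thread joins $x_2$ and $x_3$. This proves (P3). Properties (P1) and (P2)
are clear for $i\le2$, so let $i=3$. By Lemma~\ref{lem:rigid}, $x_3$ has two
further threads, of lengths at most $t_1$ and $t_2$. Together with $e_3$ they give
(P2).

It remains to exclude $w(e_3)=1$. In that case $t_1=t_2=1$, and $vx_1x_3x_2$ is a
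cycle of four unit threads. Adding $e_3$ gives a subnetwork $H$ with
$\rho(H)=5-(4k-5)a(H)$. So $a(H)\le1$, and one of $x_1,x_2$ is a free node of
degree two in $H$. By Lemma~\ref{lem:gap}, $a(H)=0$ and $N$ consists of $H$ and a
thread $x_1x_2$ of length $2k-1$ or $2k-2$. In the first case $N$ is a
tetrahedron. In the second, we color the cycle $vx_1x_3$ and give $x_2$ the color
of $x_1$. Both cases are contradictions.
\end{proof}

Fix one such thread for each tripod, and call it a \emph{pointer into} its far
node.

\begin{lemma}\label{lem:target}
Let $e$ be a pointer into $u$. If $u$ is an anchor, then $W(u)\ge6$. If $u$ is free
and $W(u)\le4k$, then one of the following holds:
\begin{enumerate}
\item[(a)] $u$ has a unit thread $g\ne e$, and the quotas of its threads other than
$g$ sum to at least $k+2$;
\item[(b)] $d(u)=3$, $W(u)=4k$, and $e$ is the only unit thread at $u$.
\end{enumerate}
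\end{lemma}

\begin{proof}
Let $v$ be the tripod with pointer $e$. Put $t=t(e)$, and let $t'\le t''$ be the
other two lengths at $v$. Form $N^*$ by shortening these two threads;
Lemma~\ref{lem:short} applies by (P1). At $u$, the thread $e$ is replaced by even
links of weights $t'-1$ and $t''-1$, where a link of weight zero is absent. Since
$t'+t''=w(e)+1\ge4$, at least one is present. Both the weight and the quota sum at
$u$ fall by one. If $t'=1$, then every coloring of $N^*$ extends to $v$ by
Lemma~\ref{lem:unit}, because the shortened pair is not taut.

Suppose that $u$ is an anchor with $W(u)\le5$. Since $d(u)\ge2$, we have $w(e)=3$,
and so $t'=1$. By Lemma~\ref{lem:short}, $N^*-u$ is admissible and hence colorable.
In $N^*$ the anchor has weight at most four, so the coloring extends to it as in
Lemma~\ref{lem:basic}. It then extends to $v$, a contradiction.

Now let $u$ be free with $W(u)\le4k$, and suppose that (a) and (b) both fail. We
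first show that $N'=(N^*)_u$ is admissible. It has no bad cycle, by
Lemmas~\ref{lem:replace}(b) and~\ref{lem:short}. Suppose that a nonempty
$F\subseteq N'$ is a tetrahedron or has $\rho(F)\le0$, and let $F^*$ be its lift to
$N^*$. Since $N^*$ has no tetrahedron, Lemma~\ref{lem:replace} gives
$\rho(F^*)\le0$. By Lemma~\ref{lem:short}, $F^*$ lifts to $N$. Hence $u\in V(F^*)$,
and every free node of $F^*$ has degree at least three. By
Lemma~\ref{lem:replace}(c), $F$ is not a tetrahedron. So $\rho(F)\le0$.

If $F^*$ contains three links made at $v$, then $\rho(F^*)=\rho(N)-3\ge-2$, and $u$
has degree at least four in $F^*$. The links of $F$ made at $u$ then form a star
with at least three links. This gives $\rho(F)\ge2$, a contradiction.

So $F^*$ contains exactly two links made at $v$. If their common thread has length
$\ell$, then $\rho(F^*)=\rho(N)+2\ell-4$. Hence $\ell=1$ and
$\rho(F)-\rho(F^*)\le1$. As $u$ has degree at least three in $F^*$,
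Lemma~\ref{lem:replace}(a) shows that the links of $F$ made at $u$ form a triangle
with $T=L$. The three threads involved have weight $4k-1$, so they are all the
threads at $u$ in $N^*$. None is a unit thread, because any two have total length
at most $2k-1$. By (P3), however, $u$ has a unit thread in $N$. This thread must be
$e$, and (b) holds. This contradiction shows that $N'$ is admissible.

Color $N'$. The system at $u$ in $N^*$ is not overloaded, because (a) fails. It is
not tripodal, because it has an even constraint. If $t'=1$, then
Theorem~\ref{thm:quota} colors $u$, and the coloring extends to $v$.

Let $t'\ge3$, and let $X',X''$ be the colors at the ends of the short link. The
system at $u$ contains $(X',t+t')$ and $(X'',t+t'')$, whose quotas sum to
$k+1-h$ with $h=(t+3)/2\ge2$. The short link gives $|X'\sd X''|\le2k-1-t$, so
$R=U\setminus(X'\cup X'')$ has at least $h$ elements. By
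Corollary~\ref{cor:avoid}, we can give $u$ a color $S$ with $R\not\subseteq S$. An
element of $R\setminus S$ lies in all three sets of the system at $v$. So
Theorem~\ref{thm:quota} colors $v$. In both cases $N$ is colorable, a
contradiction.
\end{proof}

\section{Discharging and consequences}\label{sec:discharging}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Give a free node $u$ the charge $4k+1-W(u)-d(u)/2$, and give an anchor $u$ the
charge $6-W(u)-d(u)/2$. The charges sum to $\rho(N)\ge1$, and each tripod has
charge $1/2$. Apply two rules in order.
\begin{enumerate}
\item[(R1)] Each tripod sends $1/2$ along its pointer.
\item[(R2)] Each broom whose charge is positive after (R1) sends that charge along
its handle.
\end{enumerate}
We show that no final charge is positive.

\medskip
\noindent\textbf{Charges after (R1).}
Let $y$ be the number of pointers into $u$. An anchor has charge
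$6-W(u)-(d(u)-y)/2\le0$, by Lemmas~\ref{lem:basic} and~\ref{lem:target}. Let $u$ be a
free node with
\begin{equation}\label{eq:positive}
 4k+1-W(u)-\frac{d(u)-y}2>0.
\end{equation}
If $y=0$, then $W(u)\le4k-1$. So $u$ is a broom, or a tripod whose charge is now
zero.

Let $y\ge1$. Then $W(u)\le4k$, and equality implies $y\ge d(u)-1$. Suppose that some
pointer into $u$ satisfies Lemma~\ref{lem:target}(b). A second pointer exists, and it
must satisfy (a). But the two nonunit threads have total weight $2k+1$, so their
quotas sum to $k+1$. This is a contradiction, and so every pointer into $u$
satisfies (a).

Thus $u$ has a unit thread $g$, and the other threads have weight at most $2k+1$ and
quota sum at least $k+2$. This forces $d(u)\ge4$. A second unit thread would give
$W(u)=4k$ and two threads of weight one. These are not pointers, contrary to
$y\ge d(u)-1$. So $g$ is the only unit thread, and by (a) it is not a pointer into
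$u$.

If $W(u)=4k$, then all other threads are pointers, so every thread at $u$ has weight
at least three. Whether $W(u)=4k$ or $W(u)\le4k-1$, it follows that no three threads
at $u$ have total weight at least $4k-1$. By (P2), every pointer into $u$ has weight
at least $k$. Now $W(u)=4k$ would give $3k\le2k+1$, which is false. Hence $u$ is a
broom of excess at least two. Its $m\ge3$ nonunit threads have weight at most $2k$,
so $y=1$.

We have shown that only brooms have positive charge after (R1). Such a broom has
charge
\[
 \gamma=s+\frac32-\frac{m-y}2,
\]
where $y\le1$, and $y=0$ if $\varepsilon=1$. By \eqref{eq:broom},
\begin{equation}\label{eq:gamma}
 \gamma\le\frac{s+1}2\le\frac k2\quad(\varepsilon=1),\qquad
 \gamma\le\frac s2\ \text{ and }\ 1\le s\le k-2\quad(\varepsilon\ge2).
\end{equation}

\medskip
\noindent\textbf{Charges after (R2).}
It remains to consider a node $u$ that receives charge under (R2). For a thread $e$
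at $u$, let $\kappa(e)$ be $w(e)+1/2$ minus the charge that $u$ receives along $e$
under the two rules. Since $6\le4k+1$, it suffices to prove that
$\sum_e\kappa(e)\ge4k+1$, or that $\sum_e\kappa(e)\ge6$ if $u$ is an anchor.

If $e$ carries charge to $u$ under (R2), then $w(e)=2k-1$ and
$\kappa(e)\ge(3k-1)/2$ by \eqref{eq:gamma}. Otherwise $\kappa(e)\ge w(e)$. In both
cases $\kappa(e)\ge(3w(e)+1)/4$. If some broom of excess one sends charge to $u$, then
Lemma~\ref{lem:broom}(a) gives
\[
 \sum_e\kappa(e)\ge\frac{3(6k-1)+4}4\ge4k+1.
\]

So assume that every broom sending charge to $u$ has excess at least two. By
\eqref{eq:gamma}, $k\ge3$ and their handles have $\kappa(e)\ge(3k+1)/2$. Since
pointers have quota at least two, every thread at $u$ now satisfies
$\kappa(e)\ge3q(e)/2$. If $u$ is an anchor, then $\sum_e\kappa(e)\ge5+3/2$, because
$d(u)\ge2$. If three brooms send charge to $u$, then
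$\sum_e\kappa(e)\ge3(3k+1)/2>4k+1$.

In the remaining case, $u$ is free and receives charge from at most two brooms. Take
one of them with largest deficit $s\ge1$. Their handles satisfy
$\kappa(e)\ge w(e)-(s-1)/2$. The first alternative of Lemma~\ref{lem:broom}(b) gives
\[
 \sum_e\kappa(e)\ge4k+2s-1-(s-1)\ge4k+1,
\]
and the second gives
\[
 \sum_e\kappa(e)\ge2(2k-1)-(s-1)+\frac32(s+1)=4k+\frac{s+1}2\ge4k+1.
\]
Every final charge is therefore nonpositive, although their sum is at least one. This
contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion is that $\rho(G)\le0$. Suppose that $\rho(G)\ge1$. By criticality, $G$
contains no bad cycle and no tetrahedron. By Theorem~\ref{thm:network}, it therefore
has a nonempty subgraph of nonpositive potential.

Choose a nonempty subgraph $H$ of least potential and, subject to this, with the most
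vertices. Then $H$ is a proper induced subgraph, so it is colorable. We claim that
$G/H$ is admissible. Every subnetwork containing the anchor has potential at least $6$,
by the choice of $H$. In particular, no bad cycle passes through the anchor, since
such a cycle has potential at most $3$. A nonempty subgraph $F$ disjoint from $H$ has
$\rho(H)+\rho(F)=\rho(H\cup F)>\rho(H)$, so $\rho(F)\ge1$. This proves the claim. By
Theorem~\ref{thm:network}, $G/H$ is colorable, and hence so is $G$, a contradiction.
\end{proof}

We turn to planar graphs. The folding lemma of Klostermeyer and
Zhang~\cite{KZfold} states the following. If a plane graph has finite odd girth $g>3$
and a facial cycle of length other than $g$, then two vertices at distance two along
that cycle can be identified without changing the odd girth.

\begin{corollary}\label{cor:planar}
For $k\ge2$, every planar graph of odd girth at least $4k+1$ is
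$(2k+1:k)$-colorable.
\end{corollary}

\begin{proof}
Take a counterexample $G$ with the fewest vertices and then the fewest edges. It is
critical and not bipartite. It is $2$-connected, because the Kneser graph is
vertex-transitive. By the folding lemma, all faces of a plane embedding have length
$\og(G)\ge4k+1$. If there are $f$ faces, then \eqref{eq:potential} and Euler's formula
give
\[
 \rho(G)=2|E(G)|-(4k+1)(f-2)\ge8k+2.
\]
This contradicts \eqref{eq:KY}, which says that $\rho(G)\le2$.
\end{proof}

Finally, we limit the room for improvement in Theorem~\ref{thm:main}. The construction
adds an apex to subdivided critical graphs of the kind that Dvo\v{r}\'ak and
Postle~\cite{DvorakPostle} used for $C_5$.

\begin{proposition}\label{prop:examples}
For every $k\ge2$, there are infinitely many $(2k+1:k)$-critical graphs $G$ with
$\og(G)=2k+1$ and $|E(G)|<\frac{2k-1}{2k-2}|V(G)|$.
\end{proposition}

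\begin{proof}
Let $F$ be any of the infinitely many graphs that are critical with chromatic number
$k+2$, and let it have $n$ vertices and $m$ edges. Replace each edge by a path of
length $2k-1$, and add a vertex $x$ adjacent to the $n$ original vertices. The
resulting graph $G$ has odd girth $2k+1$, with $n+1+(2k-2)m$ vertices and $n+(2k-1)m$
edges. This gives the inequality.

In a coloring of $G$, the original vertices use the $k+1$ colors disjoint from that of
$x$. Each path requires only that its ends have different colors. So $G$ is not
colorable. If an edge of a path is deleted, use a proper $(k+1)$-coloring of $F$ minus
the corresponding edge. If an edge $xv$ is deleted, use a proper $(k+1)$-coloring of
$F-v$ and give $v$ the color of $x$. Hence $G$ is critical.
\end{proof}

For $k=2$ and $F=K_4$, the graph $G$ has $17$ vertices and $22=\lceil9\cdot17/7\rceil$
edges, so it attains the bound of Theorem~\ref{thm:main} after rounding. For general
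$k$, we have not determined the least average degree of large critical graphs.
Theorem~\ref{thm:main} and Proposition~\ref{prop:examples} place its lower limit
between $2+\frac1{k-1/4}$ and $2+\frac1{k-1}$.

\end{document}
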